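\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{{\cal M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{The critical regularity for Bohmian trajectories of the Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We determine how regular a solution of the Dirac equation has to be for its probability current to generate a flow. For solutions in $H^s$ with $s>1/\sqrt2$, and potentials which may have Coulomb singularities, the flow exists and is unique and stable. For every $s<1/\sqrt2$, and so in the energy space $H^{1/2}$, we construct a free solution whose trajectories branch with positive probability and for which no flow exists.

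\section{Introduction}

A basic problem in Bohmian mechanics is to identify the wave functions which really determine a motion of the particles. For smooth wave functions, almost every trajectory is global and unique. This was proved in \cite{BDGPZ} for the Schr\"odinger equation and in \cite{TT} for the Dirac equation with a smooth potential. Both proofs start from the Cauchy-Lipschitz theorem, and hence from a $C^1$ current. The quantum evolution is however defined on much larger spaces. This was raised as an objection to the theory in \cite{Hal}, and it is asked in \cite{GP} whether the flows of smooth approximations of a rough state converge.

Those last two papers concern the Schr\"odinger equation. For the Dirac equation the question is even more direct, because the velocity is bounded and involves no derivative of the wave function. The general theory of rough flows \cite{DL,Am,BB} does not answer it. That theory needs one full derivative of the current, in $L^1$ or as a measure, whereas a Dirac state of finite energy only belongs to $H^{1/2}$. We know of no result for this equation, positive or negative, below $H^1$.

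\smallskip

We solve the problem here for one Dirac particle, in the Sobolev scale and up to the endpoint. Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices, which are Hermitian, anticommute and have square $1$. The wave function $\psi:\R\times\R^3\to\C^4$ solves
\begin{equation}\label{dirac}
\partial_t\psi+\alpha\cdot\nabla\psi=-i\,(m\beta+V)\,\psi,\qquad \|\psi(0)\|_{L^2}=1,
\end{equation}
with $m\ge0$ and a potential of the form
\begin{equation}\label{pot}
V(t,x)=V_0(t,x)+\sum_{l=1}^{l_0}\frac{\nu_l}{|x-x^l|},\qquad V_0=V_0^*\in L^\infty_{loc}(\R;C^{1/2}_{loc}),\quad \nu_l\in\R .
\end{equation}
The position of the particle follows Bohm's law \cite{Bo},
\begin{equation}\label{ode}
\dot X_t=v(\psi(t,X_t)),\qquad v(u)=\frac{u^*\alpha\,u}{|u|^2},
\end{equation}
and should be distributed according to $\rho_t=|\psi(t,\cdot)|^2$. Note that $|v|\le1$.

Fix a Borel representative of $\psi$. A \emph{trajectory} is a Lipschitz curve such that, for a.e. $t$, $\psi(t,X_t)\neq0$ and \eqref{ode} holds. A probability measure $\eta$ on $C([0,T];\R^3)$ is \emph{admissible} if it is concentrated on trajectories, the law of $X_0$ is $\rho_0\,dx$, and the law of $X_t$ is at most $C\rho_t\,dx$ for some $C$ and all $t$. It is \emph{equivariant} if $C=1$. These notions do not depend on the representative. A \emph{flow} is a Borel map $x\mapsto X(\cdot,x)$, with $X(0,x)=x$, whose law under $\rho_0\,dx$ is admissible.

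\begin{theorem}\label{thpos}
Let $s>1/\sqrt2$, let $V$ satisfy \eqref{pot} and let $\psi\in C(\R;L^2)\cap L^2_{loc}(\R;H^s)$ solve \eqref{dirac}. For every $T>0$ there is exactly one admissible measure. It is equivariant and it is the law of a flow $X(t,x)$. For $x$ in a set of full $\rho_0$ measure, the trajectories $X(\cdot,x)$ are $C^1$, never meet each other and avoid the points $x^l$.

Moreover, if $\psi^n$ are solutions of the same type, possibly with other potentials, and $\psi^n\to\psi$ in $C([0,T];L^2)$, then $\sup_{t\le T}|X^n(t,\cdot)-X(t,\cdot)|\to0$ in $\rho_0$ measure.
\end{theorem}

For $V=\nu/|x|$ with $|\nu|<\sqrt3/2$, the Dirac operator is self-adjoint on $H^1$ (see \cite{ELS}). By interpolation the evolution preserves $H^s$ for $0\le s\le1$, so the theorem applies to every initial state in $H^s$, $s>1/\sqrt2$. The proof only uses the algebraic relations between the $\alpha_j$. It therefore also covers the energy flow lines of a Maxwell field in vacuum. Indeed, take for $\psi$ the $2\times2$ matrix $\sigma\cdot({\bf E}+i{\bf B})$ and for $\alpha_j$ the left multiplication by the Pauli matrix $\sigma_j$. Then $v=2\,{\bf E}\times{\bf B}/(|{\bf E}|^2+|{\bf B}|^2)$.

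The gain of regularity comes from integrating the wave along the trajectory. When the particle is strictly slower than light, every derivative of a wave is, up to an operator of order $0$, a derivative along the trajectory. This is classical for the Vlasov-Maxwell system \cite{GS,BGP}. Jabin and Masmoudi \cite{JM} used the gap between the two speeds to construct the flow of charged particles in an $L^2$ electromagnetic field, through an estimate which is linear in the wave once the trajectories are fixed. Our Lemma \ref{main} is an estimate of this kind. The difficulty is that a Bohmian particle can reach the speed of light (see \cite{TaT}), so that no gap is available. In its place we use a null structure in $v$, similar to the one in \cite{DFS}, and the regularity of $\psi$ along the trajectory itself.

We pass from this estimate to uniqueness by Young integration, as in \cite{CG,GG} and, for random H\"older fields, in \cite{CHR}. The use of maximal functions along trajectories comes from \cite{CD}, and the control of the zeros through $\log|\psi|$ is a fractional version of the argument in \cite{TT}.

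\smallskip

The exponent can be guessed as follows. Take a wave of frequency $\lambda$ and amplitude $\lambda^{-s}$, travelling at an angle $\theta$ from an almost lightlike trajectory. It changes the velocity by $\theta\lambda^{-s}$, and the particle sees it oscillate at the frequency $\lambda\theta^2$. This oscillation averages out, except for its resonance with the fluctuations of the trajectory's direction at the same frequency, which have size $(\lambda\theta^2)^{-s}$. The net displacement is thus
\[
\lambda^{-s}\min\big(\theta,(\lambda\theta^2)^{-s}\big)\le\lambda^{-s-\frac{s}{1+2s}},
\]
and the right-hand side is smaller than the wavelength exactly when $2s^2>1$. This is the resonance of the free electron laser \cite{Ma}. Our second result shows that it really occurs.

\begin{theorem}\label{thneg}
Let $V=0$, $m\ge0$ and $0<s<1/\sqrt2$. There exist a compactly supported initial state $\psi(0)\in C^s\cap H^s(\R^3)$ and a set $E$ with $\int_E\rho_0>0$ with the following property. For every admissible measure $\eta$ on $[0,4]$ and $\rho_0$-a.e. $x\in E$, the conditional law of the trajectory given $X_0=x$ has no atom.

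In particular there is no flow. If normalized states $\psi^n(0)\in C_c^\infty$ converge to $\psi(0)$ in $L^2$, then no subsequence of their flows converges in $\rho_0$ measure.
\end{theorem}

Equivariant measures do exist for this state, so the motion is well defined as a random process but is never deterministic. Examples of this kind, made of a sequence of rearrangements at smaller and smaller scales, go back to \cite{Ai,De}. We refer to \cite{CCS} for H\"older shear flows and to \cite{Pa,Pi} for the absence of a deterministic selection. In those works the vector field is chosen freely. Here it has to be the current of a free wave, so a wave which has produced one shear cannot be switched off afterwards, and it would destroy the resonance at the other scales. We avoid this by confining each wave to thin slabs.

We do not know what happens at $s=1/\sqrt2$. We also leave open whether the example can be built from positive energies only, and the case of several particles.

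\section{Proof of Theorem \ref{thpos}}

\subsection{Regular trajectories and reduction of the problem}\label{reduction}

We may assume that $s<1$. Given a Borel function $G:\R^4\to[0,\infty]$, we call a trajectory on a compact interval $I$ \emph{$G$-regular} if
\[
\int_I\frac{G^2}{|\psi|^2}(t,X_t)\,dt<\infty .
\]
Theorem \ref{thpos} follows from a statement on pairs of trajectories.

\begin{prop}\label{unique}
Let $1/\sqrt2<s<1$ and let $\psi\in L^2(\R;H^s)$ be such that
\[
f=\partial_t\psi+\alpha\cdot\nabla\psi\in L^2(\R;H^{1/3}).
\]
There exists $G\in L^2(\R^4)$ such that two $G$-regular trajectories on the same interval which meet at one time coincide.
\end{prop}

Let us deduce the theorem. By Sobolev embedding, $\psi\in L^2_{loc}(\R;L^q)$ for some $q>3$. Since $|x|^{-1}\in L^r_{loc}$ for $r<3$, we get $V\psi\in L^2_{loc}(\R;L^{q'}_{loc})$ and $\rho/|x-x^l|\in L^1_{loc}(\R^4)$. The first property allows us to mollify \eqref{dirac}, multiply by the mollified $\psi^*$ and pass to the limit. As $m\beta+V$ is Hermitian, this gives
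\[
\partial_t\rho+\nabla\cdot(\rho\,v(\psi))=0,
\]
and in particular $\int\rho_t=1$. We now use the superposition principle \cite[Theorem 8.2.1]{AGS}: a narrowly continuous family of probability measures which solves the continuity equation with a bounded Borel field is the family of time marginals of a probability measure concentrated on integral curves. Hence an equivariant measure exists. This step only needs $s>1/2$.

Let $\eta$ be any admissible measure. For every Borel $h\ge0$,
\begin{equation}\label{occup}
\int\!\!\int_0^T h(t,X_t)\,dt\,d\eta\le C\int_0^T\!\!\int h\,\rho\,dx\,dt .
\end{equation}
Therefore $\int_0^T|X_t-x^l|^{-1}dt<\infty$ almost surely, which prevents a Lipschitz curve from reaching $x^l$.

Cover $\R\times(\R^3\setminus\{x^1,\dots,x^{l_0}\})$ by countably many open balls $B_i$, with smooth cut-offs $\chi_i$ equal to $1$ on $B_i$ and compactly supported away from the $x^l$. Multiplication by a $C^{1/2}$ function is bounded on $H^{1/3}$, so Proposition \ref{unique} applies to $\chi_i\psi$ and gives a function $G_i$. By \eqref{occup} with $h=G_i^2/\rho$, almost every trajectory is $G_i$-regular as long as its graph stays in $B_i$, for every $i$. For two such trajectories, the set of times at which they agree is closed, and it is open by the proposition. They are also $C^1$ by Lemma \ref{along} below.

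All admissible measures are thus concentrated on one Borel set of trajectories which never meet. On this set $X\mapsto X_0$ is injective, so it has a Borel inverse. This inverse is the flow, and every admissible measure is its law.

We turn to stability. The laws $\eta^n$ of the flows $X^n$ are tight, because the curves are $1$-Lipschitz. Any limit point $\eta$ has marginals $\rho_t\,dx$. For $b\in C_c(\R^4;\R^3)$,
\[
\int\Big|X_t-X_0-\int_0^tb(r,X_r)\,dr\Big|\,d\eta^n\le\int_0^T\!\!\int\big|(\psi^n)^*\alpha\,\psi^n-b\,|\psi^n|^2\big|\,dx\,dr .
\]
Let $n\to\infty$ and then $b\to v(\psi)$ in $L^1(\rho\,dx\,dt)$. We find that
\begin{equation}\label{closure}
\mbox{every limit point of }\eta^n\mbox{ is admissible.}
\end{equation}
No regularity of $\psi$ was used for this. By uniqueness, $\eta^n$ converges to the law of $X$. Hence for every continuous map $Y:\R^3\to C([0,T];\R^3)$,
\[
\int\min(1,\|X^n(\cdot,x)-Y(x)\|_\infty)\,\rho_0^n\,dx\longrightarrow\int\min(1,\|X(\cdot,x)-Y(x)\|_\infty)\,\rho_0\,dx .
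\]
The limit can be made arbitrarily small by the choice of $Y$, and $\rho^n_0\to\rho_0$ in $L^1$. This proves the convergence in measure.

\subsection{Proof of Proposition \ref{unique}: First steps}

\subsubsection{The wave function along a trajectory}

Let $\psi=\sum_\lambda\psi_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood-Paley decomposition in $x$. The spectrum of $\psi_\lambda$ lies in $\lambda/2\le|\xi|\le2\lambda$, or in $|\xi|\le2$ if $\lambda=1$. Each $\psi_\lambda$ belongs to $H^1(\R;H^k)$ for all $k$, and
\[
\|\nabla_{t,x}\psi_\lambda\|_{L^2}\le C\lambda\|\psi_\lambda\|_{L^2}+\|f_\lambda\|_{L^2}.
\]
Let $M$ be the maximal operator in $\R^4$ and set
\[
G_0^2=\sum_\lambda\Big(\lambda^{2s}|\psi_\lambda|^2+\lambda^{2s-2}\big(M|\nabla_{t,x}\psi_\lambda|\big)^2\Big).
\]
Then $G_0\in L^2(\R^4)$. We put $G_0=\infty$ on the null set where $\sum\psi_\lambda$ does not converge to our representative of $\psi$. Recall that a continuous Sobolev function satisfies $|h(z)-h(z')|\le C|z-z'|(M|\nabla h|(z)+M|\nabla h|(z'))$ for all $z,z'$ (see \cite{Haj,CD}). We use this for $\lambda|z-z'|\le1$, and $|\psi_\lambda|\le\lambda^{-s}G_0$ otherwise. For all $z,z'\in\R^4$ and $r>0$ we obtain
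\begin{equation}\label{haj}
|\psi(z)-\psi(z')|\le C|z-z'|^s\,(G_0(z)+G_0(z')),\qquad\sum_{\lambda r>1}|\psi_\lambda(z)|\le Cr^sG_0(z).
\end{equation}

\begin{lemma}\label{along}
Let $X$ be a $G_0$-regular trajectory on $I$. Then $\psi(t,X_t)$ is a.e. equal to a continuous function $u_t$, with $c\le|u_t|\le1/c$ for some $c>0$. Moreover $G_0(t,X_t)\in L^2(I)$, and for every interval $J\subset I$,
\begin{equation}\label{osc}
\osc_Ju\le C\,|J|^{s-1/2}\,\|G_0(t,X_t)\|_{L^2(J)} .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Suppose that $|h(t)-h(t')|\le|t-t'|^s(g(t)+g(t'))$ for $t,t'$ outside a null set, with $g\in L^2(J)$. For $1/2<\sigma<s$, the Gagliardo seminorm of $h$ in $H^\sigma(J)$ is at most $C|J|^{s-\sigma}\|g\|_{L^2(J)}$. By Sobolev embedding, $h$ has a continuous representative, and
\begin{equation}\label{morrey}
\osc_Jh\le C|J|^{s-1/2}\|g\|_{L^2(J)}.
\end{equation}
Let $u_t=\psi(t,X_t)$ and $g(t)=G_0(t,X_t)/|u_t|\in L^2(I)$. By \eqref{haj},
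\[
\min\big(1,\big|\log|u_t|-\log|u_{t'}|\big|\big)\le\frac{C\,|u_t-u_{t'}|}{\max(|u_t|,|u_{t'}|)}\le C|t-t'|^s(g(t)+g(t')).
\]
Apply \eqref{morrey} to $h=\min(1,|\log|u|-a|)$ for every rational $a$, and take the supremum in $a$. Outside a null set, the left-hand side above is then at most $C|t-t'|^{s-1/2}\|g\|_{L^2(I)}$. Hence $\log|u|$ is essentially bounded, and $G_0(t,X_t)\in L^2(I)$. It remains to apply \eqref{haj} and \eqref{morrey} to $u$ itself. \qed

From now on, $C_X$ is a constant which may depend on the trajectory through $c$, $|I|$ and $\|G_0(t,X_t)\|_{L^2(I)}$.

\subsubsection{The null structure}

The differential of $v$ is
\[
dv(u)\,\phi=\re L(u)\phi,\qquad L_j(u)=\frac2{|u|^2}\,u^*(\alpha_j-v_j(u)).
\]
For $\omega\in S^2$, the matrix $P(\omega)=(1+\alpha\cdot\omega)/2$ is an orthogonal projection. Define
\begin{equation}\label{delta}
\delta(u,\omega)=1-v(u)\cdot\omega=2\,\frac{|P(-\omega)u|^2}{|u|^2}\in[0,2].
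\end{equation}
As $|v|\le1$, we have $|v(u)-\omega|^2\le2\delta$. The anticommutation relations give $\alpha_jP(\omega)=\omega_j+P(-\omega)\alpha_j$. Multiplying on the right by $P(\omega)$, we get
\[
u^*(\alpha_j-v_j)P(\omega)=(\omega_j-v_j)\,u^*P(\omega)+(P(-\omega)u)^*\alpha_jP(\omega).
\]
Consequently
\begin{equation}\label{null}
|L(u)P(\omega)|\le C\,\sqrt{\delta(u,\omega)}/|u| .
\end{equation}

\subsubsection{A square function for angular multipliers}

We will apply Fourier multipliers which depend on the velocity of the particle, so we need a bound which is uniform in the multiplier. For $0<\theta\le1$ and a matrix valued function $b$ on $S^2$, write $b=O_\theta(A)$ if its support has diameter at most $C_0\theta$ and its derivatives of order $k\le4$ are bounded by $C_0A\theta^{-k}$. Let $D=-i\nabla_x$.

\begin{lemma}\label{square}
Let $\phi\in L^2(\R^3)$ have compact spectrum. There is a function $\cM_\theta\phi$, independent of $C_0$, with $\|\cM_\theta\phi\|_{L^2}\le C\|\phi\|_{L^2}$, such that for every $b=O_\theta(A)$ and every $x$,
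\[
|b(\pm D/|D|)\,\phi(x)|\le C(C_0)\,A\;\cM_\theta\phi(x).
\]
\end{lemma}

\noindent{\bf Proof.} The class of symbols is invariant under $\omega\to-\omega$, so we take the sign $+$. Choose a real $\varphi\in C_c^\infty((-1,1)^3)$ with $\sum_{e\in\Z^3}\varphi^2(\cdot-e)=1$. Put $\varphi_{e,k}(y)=e^{ik\cdot y/\theta}\varphi(y/\theta-e)$ and
\[
(\cM_\theta\phi)^2=\sum_{e,k\in\Z^3}(1+|k|)^{-4}\,|\varphi_{e,k}(D/|D|)\,\phi|^2 .
\]
The $L^2$ bound follows from Plancherel's theorem.

Extend $b$ to $\R^3$ as $b(y/|y|)\,\zeta((|y|-1)/\theta)$, where $\zeta\in C_c^\infty(-\frac12,\frac12)$ and $\zeta(0)=1$. Expand $b(y)\varphi(y/\theta-e)$ in Fourier series on the cube $\theta e+\theta[-\pi,\pi]^3$. This gives $b=\sum c_{e,k}\,\varphi_{e,k}$ with $|c_{e,k}|\le CA(1+|k|)^{-4}$, and only a bounded number of indices $e$ occur. We conclude by Cauchy-Schwarz. \qed

\subsection{Proof of Proposition \ref{unique}: The main bound}

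Set
\[
\kappa=\frac s{1+2s}<\frac13,\qquad p=\frac1{1-\kappa}<2,
\]
and note that $s(1-2\kappa)=\kappa$. The $p$-variation of a function $R$ on an interval $J$ is
\[
[R]_J=\sup\Big(\sum_i|R(r_{i+1})-R(r_i)|^p\Big)^{1/p},
\]
the supremum being over finite increasing sequences in $J$. It is bounded by the total variation.

\begin{lemma}\label{main}
Let $\lambda\ge2$ and let $\phi,g\in L^2(\R^4)$ have their spectrum in $\lambda/2\le|\xi|\le2\lambda$, with $\partial_t\phi+\alpha\cdot\nabla\phi=g$. There is a Borel function $H\ge0$ with
\[
\|H\|_{L^2(\R^4)}\le C\log\lambda\;\big(\|\phi\|_{L^2}+\lambda^{2\kappa-1}\|g\|_{L^2}\big)
\]
such that, for every $G_0$-regular trajectory $X$ on $I$, a primitive $R$ of $L(u_t)\,\phi(t,X_t)$ satisfies
\[
[R]_I\le C_X\,\lambda^{-\kappa}\,\|H(t,X_t)\|_{L^2(I)} .
\]
\end{lemma}

\noindent{\bf Beginning of the proof of Lemma \ref{main}.} We have $1=P(D/|D|)+P(-D/|D|)$. We fix one of the two signs and evaluate all symbols at $\omega=\pm D/|D|$.

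Let $\theta_n=2^{-n}$ and let $N$ be the first integer with $\theta_N\le\lambda^{-\kappa}$. Choose $\chi$ smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[4,\infty)$. Then $L(u)P(\omega)=\sum_{n=0}^Nb_n(u,\omega)$, where
\[
b_N=LP\,\chi(\delta/\theta_N^2),\qquad b_n=LP\,\big(\chi(\delta/\theta_n^2)-\chi(4\delta/\theta_n^2)\big)\quad\mbox{for }n<N .
\]
For $n<N$, $b_n$ is supported where $\theta_n^2/2\le\delta\le4\theta_n^2$, and we put $a_n=b_n/\delta$.

Write $\theta=\theta_n$ and let $|u|,|\bar u|\in[c,1/c]$, with $c$ from Lemma \ref{along}. We claim that, with $C_0$ depending only on $c$,
\begin{equation}\label{sym1}
b_n(u,\cdot)=O_\theta(\theta),\qquad a_n(u,\cdot)=O_\theta(1/\theta),
\end{equation}
and that, if $|u-\bar u|\le c\,\theta/2$,
\begin{equation}\label{sym2}
\begin{split}
a_n(u,\cdot)-a_n(\bar u,\cdot)&=O_\theta(|u-\bar u|/\theta^2),\\
\big(a_n(u,\cdot)-a_n(\bar u,\cdot)\big)\,\delta(u,\cdot)&=O_\theta(|u-\bar u|).
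\end{split}
\end{equation}
The condition on the supports follows from $|v(u)-\omega|^2\le2\delta$. By \eqref{delta}, $\sqrt\delta$ is Lipschitz in $(u,\omega)$ for $c/2\le|u|\le1/c$, so $|\nabla\delta|\le C\sqrt\delta$. Together with \eqref{null}, this shows that on $\{\delta\le C\theta^2\}$ the derivatives of any order $k\ge0$ in $(u,\omega)$ of $\delta/\theta^2$ and of $LP/\theta$ are $O(\theta^{-k})$. The same is then true of $b_n/\theta$ and $\theta a_n$, which gives \eqref{sym1}. The mean value theorem in $u$ gives \eqref{sym2}, since $\delta(u,\cdot)\le C\theta^2$ on the support of $a_n(\bar u,\cdot)$.

We define
\[
H=\sum_{n=0}^N\Big(\cM_{\theta_n}\phi+\cM_{\theta_n}(\lambda|D|^{-1}\phi)+\lambda^{2\kappa-1}\cM_{\theta_n}(\lambda|D|^{-1}g)\Big),
\]
which has the announced $L^2$ norm and does not depend on $X$. We write $H_t=H(t,X_t)$, and $\|H\|_X$ for its norm in $L^2(I)$, which we may assume finite. Let $R_n$ be a primitive of $(b_n(u_t,\omega)\phi)(t,X_t)$. By \eqref{sym1} and Lemma \ref{square},
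\begin{equation}\label{trivial}
|\dot R_n(t)|\le C_X\,\theta_n\,H_t .
\end{equation}
For the smallest angle this already gives
\begin{equation}\label{RN}
[R_N]_I\le C_X\,\lambda^{-\kappa}\,\|H\|_X .
\end{equation}

\subsubsection{Integration along the trajectory}

Fix $n<N$ and put $\theta=\theta_n>\lambda^{-\kappa}$ and $\mu=\lambda\theta^2\ge1$. For a constant spinor $\bar u$, define
\[
\Lambda(\bar u,t)=\pm i\,\big(a_n(\bar u,\omega)\,|D|^{-1}\phi\big)(t,X_t).
\]
This function is absolutely continuous in $t$, since $\phi\in H^1(\R;H^k)$ for all $k$. We have $a_n=a_nP(\omega)$, $P(\omega)\,\alpha\cdot\nabla=\pm i|D|P(\omega)$ and $\dot X_t\cdot\nabla=\pm i|D|\,v(u_t)\cdot\omega$. Therefore
\[
\partial_t\Lambda(\bar u,t)=\Big(a_n(\bar u,\omega)\,\delta(u_t,\omega)\,\phi\pm i\,a_n(\bar u,\omega)\,|D|^{-1}g\Big)(t,X_t).
\]
By \eqref{sym1}, the term with $g$ is at most $C_X(\lambda\theta)^{-1}\lambda^{1-2\kappa}H_t\le C_X\lambda^{-\kappa}H_t$. As $b_n=a_n\delta$, \eqref{sym2} shows that, when $|u_t-\bar u|\le c\,\theta/2$,
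\begin{equation}\label{ipp}
\begin{split}
|\dot R_n(t)-\partial_t\Lambda(\bar u,t)|&\le C_X\,\big(|u_t-\bar u|+\lambda^{-\kappa}\big)\,H_t,\\
|\Lambda(u_t,t)-\Lambda(\bar u,t)|&\le C_X\,\mu^{-1}\,|u_t-\bar u|\,H_t .
\end{split}
\end{equation}

Cut $I$ into $\lceil\mu\rceil$ consecutive intervals $I_j$ of equal length. Let $o_j=\osc_{I_j}u$ and let $h_j^2$ be the mean value of $H_t^2$ on $I_j$. By \eqref{osc},
\begin{equation}\label{sums}
\sum_jo_j^2\le C_X\,\mu^{1-2s},\qquad\sum_jh_j^2\le C_X\,\mu\,\|H\|_X^2 .
\end{equation}
Choose $t_j\in I_j$ with $H_{t_j}\le h_j$ and put $\Lambda_j=\Lambda(u_{t_j},t_j)$. By \eqref{sym1} and \eqref{trivial},
\begin{equation}\label{local}
|\Lambda_j|+\int_{I_j}|\dot R_n|\,dt\le C_X\,\theta\,\mu^{-1}h_j .
\end{equation}
We split $R_n=R_n^1+R_n^2$, where $R_n^1$ is equal to the constant $R_n(t_j)-\Lambda_j$ on $I_j$.

\subsubsection{Bound for $R_n^1$}

The jumps of $R^1_n$ satisfy
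\[
|R_n(t_{j+1})-R_n(t_j)-\Lambda_{j+1}+\Lambda_j|\le C_X\,\mu^{-1}\,(o_j+o_{j+1}+\lambda^{-\kappa})\,(h_j+h_{j+1}).
\]
If $o_j+o_{j+1}>c\,\theta/2$, this is a consequence of \eqref{local}. Otherwise we take $\bar u=u_{t_j}$ in \eqref{ipp}, integrate the first inequality over $[t_j,t_{j+1}]$ and use the second at $t_{j+1}$.

We sum over $j$, using Cauchy-Schwarz and \eqref{sums}. Since $\mu^{-s}\le\lambda^{-s(1-2\kappa)}=\lambda^{-\kappa}$, and since all these estimates only involve the term of index $n$ in $H$, which we call $H^n$, we get
\begin{equation}\label{R1}
[R_n^1]_I\le C_X\,(\mu^{-s}+\lambda^{-\kappa})\,\|H^n\|_X\le C_X\,\lambda^{-\kappa}\,\|H^n\|_X .
\end{equation}
Here and in the next step, $h_j$ and $t_j$ are chosen with $H^n$ in place of $H$.

\subsubsection{Bound for $R_n^2$}

By \eqref{local}, the supremum and the total variation of $R_n^2$ on $I_j$ are at most $e_j=C_X\theta\mu^{-1}h_j$. Consider an increasing sequence in $I$. The increments with both ends in $I_j$ contribute at most $e_j^p$ to the sum defining $[R^2_n]_I^p$. An increment from $I_j$ to another interval $I_{j'}$ contributes at most $(e_j+e_{j'})^p$, and each $j$ occurs in at most two of these. By H\"older's inequality and \eqref{sums},
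\begin{equation}\label{R2}
[R_n^2]_I\le C\Big(\sum_je_j^p\Big)^{1/p}\le C_X\,\theta\,\mu^{1/p-1}\,\|H^n\|_X=C_X\,\theta^{1-2\kappa}\,\lambda^{-\kappa}\,\|H^n\|_X .
\end{equation}

\subsubsection{Conclusion of the proof of Lemma \ref{main}}

We add \eqref{RN}, \eqref{R1} and \eqref{R2} over $n$ and over the two signs. As the $H^n$ are nonnegative,
\[
[R]_I\le C_X\lambda^{-\kappa}\sum_{n=0}^N\|H^n\|_X\le C_X\lambda^{-\kappa}\,\|\tilde H\|_X,\qquad\tilde H^2=(N+1)\sum_{n=0}^N(H^n)^2 .
\]
Since $N+1\le C\log\lambda$, the function $\tilde H$ also has the announced $L^2$ norm. The lemma holds with $\tilde H$. \qed

\subsection{Conclusion of the proof of Proposition \ref{unique}}

The assumption on $s$ is used only now. We have
\[
s+\kappa-1=\frac{2s^2-1}{1+2s}>0,
\]
and we put $3\eps=\min(s+\kappa-1,\frac13-\kappa)>0$. For $\lambda\ge2$ and a multi-index $\gamma$, apply Lemma \ref{main} to $\phi=\partial_x^\gamma\psi_\lambda$ and $g=\partial_x^\gamma f_\lambda$. It gives a function $H_{\lambda,\gamma}$ with
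\[
\lambda^{-\kappa}\|H_{\lambda,\gamma}\|_{L^2}\le C(2\lambda)^{|\gamma|}\log\lambda\;(\lambda^{-s-\kappa}+\lambda^{\kappa-4/3})\le C(2\lambda)^{|\gamma|}\lambda^{-1-2\eps}.
\]
Hence
\[
G=G_0+\sum_{\lambda\ge2}\sum_\gamma\lambda^{1+\eps-\kappa}\,(4\lambda)^{-|\gamma|}\,H_{\lambda,\gamma}\ \in L^2(\R^4).
\]
If $X$ is $G$-regular, then $G(t,X_t)\in L^2(I)$ by Lemma \ref{along}. A primitive $R^X_{\lambda,\gamma}$ of $L(u_t)\,\partial_x^\gamma\psi_\lambda(t,X_t)$ therefore satisfies
\begin{equation}\label{Rbound}
[R^X_{\lambda,\gamma}]_I\le C\,(4\lambda)^{|\gamma|}\,\lambda^{-1-\eps},
\end{equation}
where from now on $C$ may depend on the trajectories. This also holds for $\lambda=1$, since $|\partial_x^\gamma\psi_1|\le C2^{|\gamma|}$.

Let $X$ and $Y$ be $G$-regular, with $X_{t_0}=Y_{t_0}$. Put $Z=Y-X$, $u_t=\psi(t,X_t)$ and $u'_t=\psi(t,Y_t)$. Let $J\subset I$ be a short interval with endpoint $t_0$. The norm $\|h\|_J=\sup_J|h|+[h]_J$ is submultiplicative, and since $p<2$, Young's inequality \cite{Yo} gives
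\[
\Big\|\int_{t_0}^{\,\cdot}h\,dR\Big\|_J\le C_p\,\|h\|_J\,[R]_J .
\]
Let $r=\|Z\|_J\le4|J|$ and suppose that $r>0$.

The function $g_t=G_0(t,X_t)+G_0(t,Y_t)$ is in $L^2(I)$, and by \eqref{haj}, $|u'_t-u_t|\le Cr^sg_t$ on $J$. Both spinors stay in a compact subset of $\C^4\setminus\{0\}$, so
\[
\dot Z_t=\re\sum_\lambda L(u_t)\big(\psi_\lambda(t,Y_t)-\psi_\lambda(t,X_t)\big)+O(r^{2s}g_t^2).
\]
For $\lambda r\le1$ we expand the entire function $\psi_\lambda(t,\cdot)$ in Taylor series at $X_t$. For $\lambda r>1$ we replace $L(u_t)$ by $L(u_t')$ in front of $\psi_\lambda(t,Y_t)$, which by \eqref{haj} costs $O(r^{2s}g_t^2)$ in total. Thus
\[
\dot Z=\re\sum_{\lambda r\le1}\sum_{|\gamma|\ge1}\frac{Z^\gamma}{\gamma!}\,\dot R^X_{\lambda,\gamma}+\re\sum_{\lambda r>1}\big(\dot R^Y_{\lambda,0}-\dot R^X_{\lambda,0}\big)+O(r^{2s}g^2),
\]
and the series converge absolutely in $L^1(J)$. We integrate from $t_0$ and take the norm $\|\cdot\|_J$. In the first sum we use Young's inequality and $r^{|\gamma|}\le r\lambda^{1-|\gamma|}$, and in the second we use \eqref{Rbound}. After division by $r$,
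\[
1\le C\sum_\lambda\sum_{|\gamma|\ge1}\frac{\lambda^{1-|\gamma|}}{\gamma!}\,[R^X_{\lambda,\gamma}]_J+C\,r^\eps+C\,r^{2s-1}.
\]
Each term of the series tends to $0$ with $|J|$. By \eqref{Rbound} it is dominated by $C\lambda^{-\eps}4^{|\gamma|}/\gamma!$, which is summable. The inequality is therefore impossible for $|J|$ small, and $Z=0$ near $t_0$. The set $\{Z=0\}$ is open and closed in $I$, so $X=Y$. \qed

\section{Proof of Theorem \ref{thneg}}

The last two assertions of the theorem follow from the first one and from \eqref{closure}. We may assume that $s>1/2$. In this section $\kappa$ denotes a number such that
\begin{equation}\label{kappa}
\frac s{1+2s}<\kappa<1-\frac1{\sqrt2}<\frac3{10}.
\end{equation}
It exists because $s<1/\sqrt2$.

\subsection{Reduction to an ODE in the plane}

We first remove the mass by a real exponential factor, as for the zero modes of \cite{JR} (see also \cite{TKTD}). The Hermitian matrix $i\alpha_1\beta$ has square $1$. It anticommutes with $\alpha_1$ and commutes with $\alpha_2$ and $\alpha_3$. Its eigenspace for the eigenvalue $-1$ therefore has an orthonormal basis $u_+,u_-$ with
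\[
\alpha_3u_\pm=\pm u_\pm,\qquad\alpha_2u_\pm=u_\mp,\qquad(\alpha_1+i\beta)u_\pm=0,
\]
and $u^*\alpha_1u=0$ on this eigenspace. We use the coordinates
\[
\tau=t+x_3-2,\qquad y=t-x_3,\qquad z=x_2 .
\]
If $a$ and $b$ are functions of $(\tau,y,z)$, then $\Psi=e^{mx_1}(a\,u_++b\,u_-)$ solves the free Dirac equation as soon as
\[
2\partial_\tau a+\partial_zb=0,\qquad2\partial_yb+\partial_za=0 .
\]
We take the superposition of plane waves
\begin{equation}\label{ab}
a=1+\sum_{k\ge k_0}F_k(w_k),\quad b=B(\tau)+\sum_{k\ge k_0}c_kF_k(w_k),\quad w_k=y-2c_kz+c_k^2\tau,
\end{equation}
where the $c_k$ and the functions $F_k$ are real, and $B$ is complex. Put $q=b/a$. Along a trajectory $x_1$ is constant and $d\tau/dt=2/(1+|q|^2)$. With $\tau$ as parameter, \eqref{ode} becomes
\begin{equation}\label{plane}
y'=|q|^2,\qquad z'=\re q,\qquad\mbox{so that}\quad w_k'=|q-c_k|^2 .
\end{equation}
Note also that
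\begin{equation}\label{qB}
q-B=-\frac1a\sum_k(B-c_k)\,F_k(w_k).
\end{equation}

\subsection{Construction of the waves}

Set
\[
c_k=\tau_k=2^{-k^2},\quad\lambda_k=2^{k^3},\quad\theta_k=2^{-\lfloor\kappa k^3\rfloor},\quad\eps_k=2^{-k},\quad\ell_k=\eps_k\tau_k/16 .
\]
Constants will not depend on $k$ or $k_0$, and $k_0$ will be large. In particular $\theta_k\le c_k$, and $\lambda_k\theta_k^2\ell_k$ is a positive integer. We write $U\lesssim_kU'$ for $U\le C^{k^2}U'$. Such a factor is absorbed by any positive power of $\lambda_k$.

\subsubsection{The wave $B$}

This wave meets the particles head on and steers them. We put $B=0$ for $\tau\le0$ and $B=(1+i)c_{k_0}$ for $\tau\ge\tau_{k_0}$. We call $[\tau_{k+1},\tau_k]$ the stage $k$. On $[\tau_{k+1},\tau_k/2]$, $B$ is affine and goes from $(1+i)c_{k+1}$ to $(1+i)c_k$.

Let $K_k$ be the $1$-periodic function which is a tent of height $1/2$ on $[0,\eps_k]$ and vanishes on $[\eps_k,1]$, so that $\int_0^1K_k=\eps_k/4$. We divide $[\tau_k/2,\tau_k]$ into $2^k$ identical cycles of length $8\ell_k$. Each cycle has three parts:
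\begin{itemize}
\item during a time $3\ell_k$, $B-c_k$ goes affinely from $ic_k$ to $i\theta_k$;
\item during a \emph{window} of length $2\ell_k$, with $r$ the time since its beginning,
\[
B-c_k=\theta_k\Big(K_k+i\sqrt{1-K_k^2}\Big)(\lambda_k\theta_k^2\,r);
\]
\item during a time $3\ell_k$, $B-c_k$ goes affinely from $i\theta_k$ back to $ic_k$.
\end{itemize}
Then $B$ is continuous and $|B|\le2c_k$ for $\tau\le\tau_k$. The integral of $|B-c_k|^2$ is $\ell_k(c_k^2+c_k\theta_k+\theta_k^2)$ over the first and the last part, and $2\ell_k\theta_k^2$ over the window. These numbers belong to $\lambda_k^{-1}\Z$. So does the integral over a whole cycle, which we call $\Delta_k$, and $\Delta_k\ge2\ell_kc_k^2$.

\subsubsection{The waves $F_k$}

These waves travel with the particles. Let $S_k$ be the odd, continuous, $1$-periodic function with $S_k(r)=r$ for $|r|\le\frac12-\eps_k$ which is affine on $[\frac12-\eps_k,\frac12+\eps_k]$. Define
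\[
F_k(w)=A_k\,S_k(\lambda_kw)\,{\bf 1}_{\Sigma_k}(w),\qquad\Sigma_k=[0,\Delta_k)+2^k\Delta_k\Z,
\]
with
\[
A_k=\frac2{D_k\,\ell_k\,\theta_k\,\eps_k},\qquad D_k=2\sum_{j=k_0-1}^{k-1}\lambda_j(c_j-c_k)\ge\lambda_{k-1}c_{k-1}.
\]
The set $\Sigma_k$ is made of full periods of $S_k(\lambda_k\,\cdot)$. Hence $F_k$ is Lipschitz with constant at most $2^k\lambda_kA_k$, and it has a primitive $\Phi_k$ with $|\Phi_k|\le A_k/\lambda_k$. Moreover
\begin{equation}\label{partition}
\sum_{n=0}^{2^k-1}F_k(w+n\Delta_k)=A_k\,S_k(\lambda_kw).
\end{equation}
Since $\lambda_k\lesssim_k\lambda_{k-1}$, we have by \eqref{kappa}
\begin{equation}\label{Ak}
A_k\lesssim_k\lambda_k^{\kappa-1},\qquad\sum_{j\ge k}A_j\le\lambda_k^{-7/10}\le c_{k+1}/2 .
\end{equation}
In particular $|a-1|\le1/10$, $|q|\le1/2$, and $|q-B|\le\sum_j|F_j(w_j)|$ by \eqref{qB}.

\subsubsection{Regularity and localization}

The $C^\sigma$ norm of $F_k$ is $\lesssim_k\lambda_k^{\kappa-1+\sigma}$. So the series in \eqref{ab} converge in $C^\sigma$ for all $\sigma<1-\kappa$, and we note that
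\begin{equation}\label{smoother}
1-\kappa>1/\sqrt2 .
\end{equation}
Let $B^0$ be the function $B$ with all the $K_k$ replaced by $0$. On the stage $k$, whose length is less than $2^{-k^2}$, its derivative is $O(2^k)$. This derivative is thus in every $L^r$, $r<\infty$, and $B^0\in C^\sigma$ for all $\sigma<1$. The part of $B-B^0$ supported in the stage $k$ has a $C^\sigma$ norm
\[
\lesssim_k\theta_k(\lambda_k\theta_k^2)^\sigma\lesssim_k\lambda_k^{-\kappa+\sigma(1-2\kappa)} .
\]
This is summable for $\sigma<\kappa/(1-2\kappa)$, and $\kappa/(1-2\kappa)>s$ by \eqref{kappa}. Hence $a$, $b$ and $q$ are bounded in $C^\sigma$ for some $\sigma>s$, uniformly in $k_0$.

We take for $\psi(0)$ the function $\chi(x)\Psi(0,x)$, normalized in $L^2$, where $\chi\in C_c^\infty$ equals $1$ for $|x|\le10$. It belongs to $C^s\cap H^s$. By finite speed of propagation, $\psi$ is a constant multiple of $\Psi$ on $\Omega=[0,4]\times\{|x|\le5\}$. There, $\rho$ is bounded from above and below, uniformly in $k_0$.

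From now on we only consider trajectories with $|X_0|\le1$. They stay in $\Omega$. They start with $\tau\in[-3,-1]$ and satisfy $1\le d\tau/dt\le2$, so they cross all the planes $\tau=$ const $\in[0,1]$.

\subsection{The good trajectories}

Let $Y(\tau)$ be the value of $(x_1,y,z)$ on the trajectory. For any admissible $\eta$ and any $\tau\in[0,1/2]$,
\begin{equation}\label{density}
\mbox{the law of }Y(\tau)\mbox{ on }\{|X_0|\le1\}\mbox{ has a density at most }C_\eta .
\end{equation}
Indeed, for $h\ge0$ in $C_c(\R^3)$, \eqref{occup} gives $\int\!\int_\tau^{\tau+r}h(Y(\tau'))\,d\tau'\,d\eta\le C_\eta\,r\int h$, and we let $r\to0$. If $\eta$ is equivariant, $C_\eta$ does not depend on $k_0$.

No branching occurs before $\tau=0$. In that region $\Psi$ coincides with the solution obtained by taking $B=0$ in \eqref{ab}. By \eqref{smoother}, Proposition \ref{unique} applies to this other solution, multiplied by a smooth cut-off equal to $1$ on $\Omega$, and gives a function $G$. Let $\Gamma$ be the Borel set of trajectories which are $G$-regular until they reach $\tau=0$. By \eqref{occup}, it has full measure in $\{|X_0|\le1\}$ for every admissible $\eta$. By the proposition,
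\begin{equation}\label{before}
\mbox{on }\Gamma,\mbox{ each of }X_0\mbox{ and }Y(0)\mbox{ determines the other.}
\end{equation}

We call a trajectory of $\Gamma$ \emph{good} if, at $\tau=0$,
\[
w_k\notin\Sigma_k-[0,9c_k^2\tau_{k+1}]\qquad\mbox{for all }k\ge k_0 .
\]
This is a condition on $Y(0)$. By \eqref{before}, there is a measurable set $E$, independent of $\eta$, such that a trajectory of $\Gamma$ is good if and only if $X_0\in E$.

The excluded set of index $k$ is periodic, with period $2^k\Delta_k\in[c_k^2\tau_k/8,1]$. It fills a proportion at most $2^{-k}+72\,\tau_{k+1}/\tau_k\le2^{1-k}$ of each period, and $Y(0)$ stays in a fixed bounded set. An equivariant measure exists by Section \ref{reduction}, and we apply \eqref{density} to it. For $k_0$ large,
\[
\int_E\rho_0\,dx\ge\int_{|x|\le1}\rho_0\,dx-C\,2^{-k_0}>0 .
\]

\begin{lemma}\label{outside}
On a good trajectory, $F_j(w_j)=0$ for $0\le\tau\le\tau_{j+1}$ and all $j\ge k_0$.
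\end{lemma}

\noindent{\bf Proof.} Assume this for the indices smaller than $j$. On $[0,\tau_{j+1}]$ we then have $|q-B|\le c_j$ by \eqref{Ak}, and $|B|\le c_j$. By \eqref{plane}, $0\le w_j'\le9c_j^2$ on this interval, so $w_j$ cannot reach $\Sigma_j$. \qed

During the stage $k$, a good trajectory therefore only meets the waves $F_j$ with $j\ge k$, and $|q-B|\le\lambda_k^{-7/10}$.

\subsection{The motion during one stage}

We remove the common drift by setting
\[
Q(\tau)=\Big(y-\int_0^\tau|B|^2,\ z-\int_0^\tau\re B\Big).
\]
Let $n_k=(1,-2c_k)$ and $n_k^\perp=(2c_k,1)$. Then
\begin{equation}\label{wQ}
w_k=n_k\cdot Q+g_k+W_k(\tau),\quad g_k=\int_0^{\tau_k/2}|B-c_k|^2,\quad W_k(\tau)=\int_{\tau_k/2}^\tau|B-c_k|^2 .
\end{equation}
The stage $k$ acts on $Q$ as a shear, with an error smaller than the wavelength.

\begin{lemma}\label{shear}
On a good trajectory, with $\varphi_k=\lambda_k\,(n_k\cdot Q(\tau_{k+1})+g_k)$,
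\[
Q(\tau_k)=Q(\tau_{k+1})-\frac{\tilde S_k(\varphi_k)}{D_k}\,n_k^\perp+O(\lambda_k^{-11/10}),
\]
where $\tilde S_k(\varphi)=\frac4{\eps_k}\int_0^1K_k(r)\,S_k(\varphi+r)\,dr$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{plane}, \eqref{qB} and Lemma \ref{outside}, during the stage $k$,
\begin{equation}\label{Qprime}
Q'=-\sum_{j\ge k}h_j\,F_j(w_j)+O(\lambda_k^{-7/5}),\quad h_j=\big(2\re(\bar B(B-c_j)),\ \re(B-c_j)\big).
\end{equation}

We begin with the nonresonant terms. Let $j\ge k$ and let $J$ be a subinterval of the stage on which $|B-c_j|\ge c_{k+1}$. Then $|q-c_j|\ge c_{k+1}/2$ on $J$, and by \eqref{plane},
\[
h_j\,F_j(w_j)=\tilde h\,\frac d{d\tau}\Phi_j(w_j),\qquad\tilde h=\frac{h_j}{|q-c_j|^2},\qquad\|\tilde h\|_{C^{1/2}(J)}\lesssim_k1 .
\]
Cut $J$ into $\lambda_j$ equal pieces and freeze $\tilde h$ on each of them. The error is $\lesssim_k\lambda_j^{-1/2}$, and the resulting step function has supremum and total variation $\lesssim_k\lambda_j^{1/2}$. A summation by parts gives
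\[
\Big|\int_Jh_j\,F_j(w_j)\,d\tau\Big|\lesssim_k\lambda_j^{-1/2}A_j+\lambda_j^{1/2}\,\frac{A_j}{\lambda_j}.
\]
The sum of these bounds over $j\ge k$ is $\lesssim_k\lambda_k^{\kappa-3/2}$, hence it is $O(\lambda_k^{-6/5})$.

This applies to all $j\ge k$ on $[\tau_{k+1},\tau_k/2]$, where $\im B\ge c_{k+1}$. It applies to all $j>k$ on $[\tau_k/2,\tau_k]$, where $\re B\ge c_k$. There remains the term $j=k$ on $[\tau_k/2,\tau_k]$, for which we write
\[
h_k=\re(B-c_k)\;n_k^\perp+(2|B-c_k|^2,0).
\]
Since $|B-c_k|^2=w_k'+O(\lambda_k^{-7/10})$, the integral of $|B-c_k|^2F_k(w_k)$ over any subinterval is $O(A_k/\lambda_k+\lambda_k^{-7/5})$. Integrating \eqref{Qprime}, we find for $\tau\in[\tau_k/2,\tau_k]$
\begin{equation}\label{Qint}
Q(\tau)=Q(\tau_{k+1})-n_k^\perp\int_{\tau_k/2}^\tau\re(B-c_k)\,F_k(w_k)\,d\tau'+O(\lambda_k^{-6/5}).
\end{equation}

As $n_k\cdot n_k^\perp=0$, \eqref{wQ} and \eqref{Qint} give $w_k=\varphi_k/\lambda_k+W_k+O(\lambda_k^{-6/5})$ on this interval. We substitute $\varphi_k/\lambda_k+W_k$ for $w_k$ in \eqref{Qint}. Since $|\re(B-c_k)|\le\theta_k$ and $\theta_k2^k\lambda_kA_k\lesssim_k1$, the error is $O(\lambda_k^{-11/10})$.

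Finally, $\re(B-c_k)$ vanishes outside the windows. In the window of index $n=0,\dots,2^k-1$ we have $W_k=W^*+n\Delta_k+\theta_k^2r$, for some $W^*\in\lambda_k^{-1}\Z$ independent of $n$. By \eqref{partition},
\[
\begin{split}
\int_{\tau_k/2}^{\tau_k}\re(B-c_k)\,F_k\Big(\frac{\varphi_k}{\lambda_k}+W_k\Big)\,d\tau
&=\theta_kA_k\int_0^{2\ell_k}K_k(\lambda_k\theta_k^2r)\,S_k(\varphi_k+\lambda_k\theta_k^2r)\,dr\\
&=\frac{\ell_k\theta_k\eps_kA_k}2\,\tilde S_k(\varphi_k)=\frac{\tilde S_k(\varphi_k)}{D_k},
\end{split}
\]
because a window contains an integer number of periods. \qed

\subsection{Conclusion of the proof of Theorem \ref{thneg}}

Fix an admissible measure $\eta$. Define
\[
\xi_k=\sum_{j=k_0-1}^{k-1}\lambda_jn_j,\qquad\Theta_k=\xi_k\cdot Q(\tau_k)+\sum_{j=k_0}^{k-1}\lambda_jg_j .
\]
We have $\lambda_{k-1}\le|\xi_k|\le\lambda_k$ and $\xi_k\cdot n_k^\perp=-D_k$. On a good trajectory, Lemma \ref{shear} gives
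\[
\Theta_{k+1}-\Theta_k=\varphi_k-\tilde S_k(\varphi_k)+O(\lambda_k^{-1/10}).
\]
Now $\tilde S_k(\varphi)$ is an average of $S_k$ over $[\varphi,\varphi+\eps_k]$. So $\varphi-\tilde S_k(\varphi)$ is within $\eps_k$ of an integer, unless $\varphi$ is within $2\eps_k$ of $\frac12+\Z$. By \eqref{density} at $\tau_{k+1}$, this exception has probability at most $C\,C_\eta\,\eps_k$ for $\varphi=\varphi_k$. By the Borel-Cantelli lemma, $\Theta_k$ converges in $\R/\Z$ on almost every good trajectory. We call the limit $\Theta$.

Let $h\ge0$ be continuous with compact support in $\R^3\times\R/\Z$. Note that $\Theta_k=\xi_k\cdot(y,z)(\tau_k)+d_k$ for some constant $d_k$. By \eqref{density},
\[
\begin{split}
\int_{good}h(Y(0),\Theta)\,d\eta&=\lim_k\int_{good}h(Y(\tau_k),\Theta_k)\,d\eta\\
&\le C_\eta\lim_k\int h\big(x_1,y,z,\,\xi_k\cdot(y,z)+d_k\big)\,dx_1\,dy\,dz\\
&=C_\eta\int_{\R^3\times\R/\Z}h .
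\end{split}
\]
The last equality follows from the Riemann-Lebesgue lemma, after approximating $h$ by trigonometric polynomials in its last variable, since $|\xi_k|\to\infty$. The law of $(Y(0),\Theta)$ on the good trajectories is thus absolutely continuous.

Let $\eta_x$ be the conditional law given $X_0=x$. Let ${\cal A}$ be the Borel set of good trajectories $X$ for which $\Theta$ exists and $\eta_{X_0}(\{X\})>0$. At most countably many elements of ${\cal A}$ have a given initial point. By \eqref{before}, at most countably many have a given value of $Y(0)$. The image of ${\cal A}$ by $(Y(0),\Theta)$ is therefore an analytic set with countable sections, and by Fubini's theorem it has Lebesgue measure zero. Hence $\eta({\cal A})=0$, which means that $\eta_x$ has no atom for $\rho_0$-a.e. $x\in E$. \qed

\end{document}
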